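\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Xopt}{\mathcal{X}^{\mathrm{opt}}}

\title{A Short Proof of Quasi-Optimal Low Tucker-Rank Recovery\\
from Streamed Kronecker and Khatri-Rao Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short, self-contained proof of the theorem of Haselby, Iwen, Needell, Rebrova, and Swartworth on one-pass Tucker approximation from Kronecker or Khatri-Rao structured measurements. The algorithm and the measurement ensembles are unchanged. We show that the measurement maps only need to preserve lengths on a few explicit subspaces, after which the factors and the core are each controlled by one chain of inequalities. Neither projection-cost preservation nor approximate matrix multiplication is used. The argument also yields a smaller error constant from fewer measurements.
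\end{abstract}

\section{Introduction}

A tensor that is too large to store can still be measured linearly while its entries stream past. For this to save memory, the measurement maps must themselves be small, which suggests building them as products of small random matrices. Haselby, Iwen, Needell, Rebrova, and Swartworth \cite{HINRS} proved that such measurements suffice to compute a quasi-optimal Tucker approximation of an arbitrary tensor. Our purpose is to prove their theorem more simply. Theorem numbers and comparisons below refer to the arXiv version of \cite{HINRS}.

\subsection{Prior Work}

Malik and Becker \cite{MB} computed Tucker approximations in one pass by sketched alternating least squares. The direct algorithm studied here comes from Sun et al.\ \cite{Sun}, who analyzed unstructured Gaussian factor sketches, and from Hendrikx and De Lathauwer \cite{HD}, who treated exactly low-rank tensors.

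The proof in \cite{HINRS} has three main parts. For the factors, each sketch is shown to preserve the cost of every rank-$r$ projection. This rests on a criterion from \cite{MM} with four hypotheses, two of which concern approximate matrix multiplication. For the core, a perturbation bound for the sketched normal equations, again based on approximate matrix multiplication, is applied in each mode. Finally, the required Johnson-Lindenstrauss properties are established for both ensembles. In the Khatri-Rao case this follows Ahle et al.\ \cite{Ahle} and uses Lata{\l}a's moment inequality \cite{Latala}.

Related guarantees are given in \cite{MLB,BR,SVB,CEMT}. In particular, Cama\~no et al.\ \cite{CEMT} show that weak embedding properties often suffice for constant-factor error. The low-rank algorithms in these works project onto the whole range of a sketch and truncate afterwards, if at all. The algorithm of \cite{HINRS} truncates the sketch itself to rank $r$, and it is this step that called for projection-cost preservation. We know of no earlier proof of its guarantee that avoids that property.

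\subsection{Contribution}

Two observations shorten the proof.
\begin{enumerate}
\item Let $P$ project onto the $r$ leading left singular vectors of a sketch of $A$, and let $A_r$ be a best rank-$r$ approximation of $A$. We estimate $A-PA_r$ instead of the smaller error $A-PA$. Whatever $P$ turns out to be, each row of $A-PA_r$ lies in a \emph{fixed} subspace of dimension at most $r+1$ (Lemma~\ref{lem:factor}).
\item The sketched least squares problem for the core lives in a subspace of dimension up to $r^d+1$. Along any one fiber, however, this subspace has dimension at most $r+1$. Hence a Kronecker product of small embeddings preserves it (Lemma~\ref{lem:kron}), and the usual sketch-and-solve inequality applies.
\end{enumerate}
The first step loses a factor of about $\sqrt2$ in the error, and the second loses almost nothing. Since the constant in \cite{HINRS} exceeds $2$, their theorem follows. We also replace Lata{\l}a's inequality by the multinomial theorem. The only results we import are the three textbook facts in Section~\ref{sec:prelim}.

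Several ingredients are borrowed. The two-pass estimate is used as an intermediate object in \cite{Sun,HINRS}. The sketch-and-solve inequality goes back to Sarl\'os \cite{Sarlos}. Union bounds over fibers appear in \cite{INRZ,HINRS}. The hypothesis of Lemma~\ref{lem:factor} is a row-by-row form of the affine embeddings of Clarkson and Woodruff \cite{CW}, and its proof is in the spirit of the constant-factor analyses of sketched $k$-means in \cite{BZD,CEMMP}. Lemma~\ref{lem:kr} is a known result \cite{Ahle,HINRS,SVB}, and the first step of its proof is that of \cite{Ahle}.

\subsection{Tensor and Measurement Preliminaries}

Throughout, $\X\in\R^{n\times\dots\times n}$ has $d\ge2$ modes, $r\in[n]:=\{1,\dots,n\}$, and $\|\X\|_2$ is the Euclidean norm of the entries. A \emph{mode-$j$ fiber} is obtained by fixing all indices except the $j$-th. The $n^{d-1}$ mode-$j$ fibers form the columns of the unfolding $X_{[j]}$, and $\X\times_jA$ results from multiplying each of them by $A$. We identify tensors with vectors in lexicographic order, so that
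\[
\X\times_1A_1\cdots\times_dA_d=(A_1\otimes\dots\otimes A_d)\X .
\]

\subsubsection{Low-Rank Approximation}

Let $\Xopt$ be a closest tensor to $\X$ of the form $\mathcal G\times_1U_1\cdots\times_dU_d$ with $U_j\in\R^{n\times r}$. Every unfolding of $\Xopt$ has rank at most $r$, so
\begin{equation}\label{eq:delta}
\Delta_{r,j}:=\min_{\operatorname{rank}Y\le r}\|X_{[j]}-Y\|_F^2\le\|\X-\Xopt\|_2^2 .
\end{equation}

\subsubsection{Leave-One-Out and Core Measurements}

The measurements are
\[
B_j=\Omega_{(j,j)}X_{[j]}\Omega_{-j}^T\quad(j\in[d]),
\qquad
\mathcal B_c=\Phi\X,\quad \Phi:=\Phi_1\otimes\dots\otimes\Phi_d,
\]
where $\Omega_{(j,j)}\in\R^{n\times n}$ is invertible and $\Phi_i\in\R^{m_c\times n}$. Being linear in $\X$, they can be accumulated in one pass. The matrix $\Omega_{-j}$ is built from $d-1$ matrices $\Omega_{(j,i)}\in\R^{m\times n}$, $i\ne j$, in one of two ways.
\begin{itemize}
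\item \emph{Kronecker:} $\Omega_{-j}=\bigotimes_{i\ne j}\Omega_{(j,i)}$, which has $m^{d-1}$ rows.
\item \emph{Khatri-Rao:} $\Omega_{-j}$ is their row-wise Khatri-Rao product. It has $m$ rows, and its $\ell$-th row is the Kronecker product of the $\ell$-th rows of the $\Omega_{(j,i)}$.
\end{itemize}

\subsubsection{The One-Pass Recovery Algorithm}

The following is Algorithm 1 of \cite{HINRS}.
\begin{enumerate}
\item For each $j$, let the columns of $Q_j\in\R^{n\times r}$ be $r$ leading left singular vectors of $\Omega_{(j,j)}^{-1}B_j=X_{[j]}\Omega_{-j}^T$.
\item Compute the core $\mathcal H=\mathcal B_c\times_1(\Phi_1Q_1)^\dagger\cdots\times_d(\Phi_dQ_d)^\dagger$.
\item Return $\X_1=\mathcal H\times_1Q_1\cdots\times_dQ_d$ in factored form.
\end{enumerate}
Multiplying a measurement matrix by a nonzero scalar does not change $\X_1$, so we may normalize these matrices as we please.

\begin{thm}[Summary of the main result]\label{thm:summary}
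Let $\delta\in(0,1/3)$ and $m=\lceil C_1d^2(r+\ln(dn^d/\delta))\rceil$. From $dnm^{d-1}+m^d$ Kronecker structured measurements, the one-pass algorithm returns a tensor $\X_1$ such that
\[
\|\X-\X_1\|_2\le2\sqrt d\,\|\X-\Xopt\|_2
\]
with probability at least $1-\delta$. Recovery takes $o(n^d)$ time for large $n\gg r$. In particular, for every $\epsilon\in(0,1)$ the bound
\[
\|\X-\X_1\|_2\le(1+e^\epsilon)\sqrt{\frac{d(1+\epsilon)}{1-\epsilon}}\;\|\X-\Xopt\|_2
\]
holds with the same probability using at most $(nd+M)M^{d-1}$ measurements, where $M=C_2rd^2\epsilon^{-2}\ln(dn^d/\delta)$. Here $C_1$ and $C_2$ are absolute constants.
\end{thm}

The second bound, with its measurement count and the runtime, is the main theorem of \cite[Theorem 5]{HINRS}. The detailed version, for both ensembles and general sub-gaussian entries, is Theorem~\ref{thm:main}. Both are proved in Section~\ref{sec:together}.

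\section{Preliminaries}\label{sec:prelim}

We use a single notion of embedding.

\begin{definition}[Subspace embeddings]
A matrix $S$ is an \emph{$\eta$-embedding} of a subspace $L$ if
\[
e^{-\eta}\|x\|_2^2\le\|Sx\|_2^2\le e^{\eta}\|x\|_2^2\qquad\text{for all }x\in L .
\]
A random matrix is an \emph{$(\eta,\delta,k)$-oblivious subspace embedding (OSE)} if, for each fixed $L$ with $\dim L\le k$, it is an $\eta$-embedding of $L$ with probability at least $1-\delta$.
\end{definition}

Fix $K>0$. We call a random matrix or vector \emph{standard} if its entries $\xi$ are independent and satisfy $\E\xi=0$, $\E\xi^2=1$, and $\E\exp(\xi^2/K^2)\le2$. We need the following facts.

\begin{enumerate}
\item[(F1)] (Eckart--Young.) If $P$ is the orthogonal projector onto $r$ leading left singular vectors of $F$, then $\|F-PF\|_F\le\|F-Y\|_F$ whenever $\operatorname{rank}Y\le r$.
\item[(F2)] There is $b=b(K)\ge1$ such that $\E\exp(\langle g,y\rangle^2/b)\le2$ for every standard vector $g$ and unit vector $y$ \cite[Proposition 2.6.1]{Ver}. Expanding the exponential gives $\E\langle g,y\rangle^{2s}\le b^ss!\,\|y\|_2^{2s}$ for all $y$ and all integers $s\ge1$.
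\item[(F3)] The unit sphere of a $k$-dimensional Euclidean space has a subset $\mathcal N$ of size at most $9^k$ such that $\max_{\|x\|_2=1}|f(x)|\le2\max_{x\in\mathcal N}|f(x)|$ for every quadratic form $f$ \cite[Corollary 4.2.13 and Section 4.4.1]{Ver}.
\end{enumerate}

\section{The Proofs of the Main Results}

Put $Q:=Q_1\otimes\dots\otimes Q_d$, and let $\X_2:=QQ^T\X$ be the estimate that a second pass over the data would provide. Sections~\ref{sec:factor} and~\ref{sec:core} bound the errors of $\X_2$ and $\X_1$ deterministically, assuming that certain subspaces are embedded. Sections~\ref{sec:kron} and~\ref{sec:kr} supply the embeddings.

\subsection{Bounding $\|\X-\X_2\|_2$}\label{sec:factor}

\begin{lem}[Truncating a sketch]\label{lem:factor}
Let $A\in\R^{n\times N}$ have rows $a_1,\dots,a_n$, and let $A_r\in\R^{n\times N}$ have rank at most $r$. Suppose that $S$ is an $\eta$-embedding of $L_i:=\operatorname{rowspace}(A_r)+\R a_i$ for every $i\in[n]$. If $P$ is the orthogonal projector onto $r$ leading left singular vectors of $AS^T$, then
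\[
\|A-PA\|_F^2\le2e^{2\eta}\|A-A_r\|_F^2 .
\]
\end{lem}

\begin{proof}
Since $A-PA=(I-P)(A-PA_r)$, it suffices to bound $A-PA_r$. The $i$-th rows of $A-PA_r$ and of $A-A_r$ both lie in $L_i$. Therefore
\begin{align*}
e^{-\eta}\|A-PA_r\|_F^2
&\le\|(A-PA_r)S^T\|_F^2\\
&=\|(I-P)AS^T\|_F^2+\|P(A-A_r)S^T\|_F^2\\
&\le2\|(A-A_r)S^T\|_F^2\;\le\;2e^{\eta}\|A-A_r\|_F^2 .
\end{align*}
The equality is Pythagoras' theorem. The step after it uses (F1) with $Y=A_rS^T$ on the first term and $\|P\|\le1$ on the second.
\end{proof}

For each $j$, take $A=X_{[j]}$, fix a minimizer $A_r$ in \eqref{eq:delta}, and denote the resulting subspaces $L_i$ by $L_{j,i}$. These $dn$ subspaces are not random, and each has dimension at most $r+1$.

\begin{cor}[Two-pass error]\label{cor:twopass}
If $\Omega_{-j}$ is an $\eta$-embedding of $L_{j,i}$ for all $j\in[d]$ and $i\in[n]$, then
$\|\X-\X_2\|_2^2\le2e^{2\eta}\sum_{j=1}^d\Delta_{r,j}$.
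\end{cor}

\begin{proof}
The maps $\Pi_j:\mathcal Y\mapsto\mathcal Y\times_jQ_jQ_j^T$ are commuting orthogonal projectors with product $QQ^T$. In a common eigenbasis one sees that $I-\Pi_1\cdots\Pi_d\preceq\sum_j(I-\Pi_j)$. This gives the familiar inequality (cf.\ \cite{VVM})
\begin{equation}\label{eq:modes}
\|\X-\X_2\|_2^2\le\sum_{j=1}^d\|X_{[j]}-Q_jQ_j^TX_{[j]}\|_F^2 .
\end{equation}
Now apply Lemma~\ref{lem:factor} to each term.
\end{proof}

\subsection{Embeddings via Kronecker-Structured Measurement Matrices}\label{sec:kron}

The next lemma serves both the factors, where all $V_j=\{0\}$, and the core, where $W=\R\X$.

\begin{lem}[Kronecker products of OSEs]\label{lem:kron}
Let $S_1,\dots,S_q$ be independent $(\eta,\delta,k)$-OSEs with $n$ columns. Fix subspaces $V_j\subseteq\R^n$ and $W\subseteq\R^{n^q}$ such that $\dim V_j+\dim W\le k$ for all $j\in[q]$. Then, with probability at least $1-qn^{q-1}\delta$, the matrix $S_1\otimes\dots\otimes S_q$ is a $q\eta$-embedding of
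\[
L:=(V_1\otimes\dots\otimes V_q)+W .
\]
\end{lem}

\begin{proof}
The hypothesis and the conclusion depend on $S_j$ only through $S_j^TS_j$. Replacing $S_j$ by $(S_j^TS_j)^{1/2}$, we may assume that it is $n\times n$. Let $T_j:=S_1\otimes\dots\otimes S_j\otimes I\otimes\dots\otimes I$, with $T_0=I$.

Fix $j$ and condition on $S_1,\dots,S_{j-1}$. For $\alpha\in[n]^{q-1}$, let $f_\alpha$ be the linear map that extracts the mode-$j$ fiber at position $\alpha$. Since $T_{j-1}$ acts as the identity in mode $j$,
\[
f_\alpha T_{j-1}L\subseteq V_j+f_\alpha T_{j-1}W ,
\]
and the right side has dimension at most $k$. With probability at least $1-n^{q-1}\delta$, the matrix $S_j$ is an $\eta$-embedding of all $n^{q-1}$ of these subspaces. In that case, for every $y\in L$,
\[
\|T_jy\|_2^2=\sum_\alpha\|S_jf_\alpha T_{j-1}y\|_2^2
\quad\text{is within a factor $e^{\pm\eta}$ of}\quad
\sum_\alpha\|f_\alpha T_{j-1}y\|_2^2=\|T_{j-1}y\|_2^2 .
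\]
Take a union bound over $j$ and multiply the $q$ estimates.
\end{proof}

\subsection{Embeddings via Khatri-Rao Structured Measurement Matrices}\label{sec:kr}

The case $q=1$ of the following lemma is the classical embedding theorem for sub-gaussian matrices. Kronecker measurements, and hence Theorem~\ref{thm:summary}, need only that case.

\begin{lem}[Sub-gaussian OSEs]\label{lem:kr}
Let $\eta,\delta\in(0,1)$ and $k,q\ge1$. Let $G$ be the row-wise Khatri-Rao product of $q$ independent standard $m\times n$ matrices. Then $S:=m^{-1/2}G$ is an $(\eta,\delta,k)$-OSE provided that
\[
m\ge\eta^{-2}\big(C_0(k+\ln(1/\delta))\big)^q,\qquad C_0:=2(144b)^2 .
\]
\end{lem}

\begin{proof}
\emph{One row.} A row $w=g_1\otimes\dots\otimes g_q$ of $G$ satisfies $\E ww^T=I$ by independence. We claim that
\begin{equation}\label{eq:chaos}
\E\langle w,x\rangle^{2s}\le(b^ss!)^q\|x\|_2^{2s}\qquad(s=1,2,\dots).
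\end{equation}
For $q=1$ this is (F2). For $q>1$, write $w=w'\otimes g_q$ and $x=\sum_ix_i\otimes e_i$. Applying (F2) to $g_q$, and then the triangle inequality in $L^s$, gives
\[
\E\langle w,x\rangle^{2s}
\le b^ss!\;\E\Big(\sum_i\langle w',x_i\rangle^2\Big)^s
\le b^ss!\Big(\sum_i\big\|\langle w',x_i\rangle^2\big\|_{L^s}\Big)^s ,
\]
and \eqref{eq:chaos} follows by induction on $q$.

\emph{One vector.} Fix a unit vector $x$, and let $w_1,\dots,w_m$ be the rows of $G$. The variables $Z_i:=\langle w_i,x\rangle^2-1$ are independent and centered, and their average is $\|Sx\|_2^2-1$. By \eqref{eq:chaos} and the triangle inequality, $\E|Z_i|^s\le B^s(s!)^q$ with $B:=2b^q$. Let $p$ be the least even integer with $p\ge k+\ln(1/\delta)$. Then $p\le2(k+\ln(1/\delta))$, so $m\ge(72B/\eta)^2p^q$.

By the multinomial theorem,
\[
\E\Big(\sum_iZ_i\Big)^p=\sum_{s_1+\dots+s_m=p}p!\prod_i\frac{\E Z_i^{s_i}}{s_i!} .
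\]
A term vanishes if some $s_i=1$, so only terms with $\ell\le p/2$ nonzero exponents contribute. For each $\ell$ there are at most $\binom m\ell\binom{p-1}{\ell-1}$ of them. Since $s!\le p^{s-1}$ for $1\le s\le p$, each is at most $p!\,B^pp^{(q-1)(p-\ell)}$. Using $\binom m\ell p!\le m^\ell p^{p-\ell}$ and then $m\ge p^q$, we obtain
\[
\E\Big(\sum_iZ_i\Big)^p
\le B^p\sum_{\ell=1}^{p/2}\binom{p-1}{\ell-1}m^\ell(p^q)^{p-\ell}
\le(2B)^p(mp^q)^{p/2}.
\]
Markov's inequality now shows that
\[
\mathbb P\Big\{\big|\|Sx\|_2^2-1\big|>\frac\eta4\Big\}
\le\Big(\frac{8B}{\eta}\sqrt{\frac{p^q}{m}}\Big)^p\le9^{-p}.
\]

\emph{A subspace.} Given $L$ with $\dim L\le k$, apply the last bound to each point of the set $\mathcal N\subset L$ from (F3). Except with probability $9^{k-p}\le\delta$, all unit vectors $x\in L$ then satisfy $|\|Sx\|_2^2-1|\le\eta/2$. Finally, $[1-\eta/2,1+\eta/2]\subseteq[e^{-\eta},e^\eta]$.
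\end{proof}

\subsection{Bounding $\|\X-\X_1\|_2$}\label{sec:core}

\begin{lem}[Sketch and solve]\label{lem:core}
If $\Phi$ is an $\eta$-embedding of $L_c:=\operatorname{range}(Q)+\R\X$, then
$\|\X-\X_1\|_2^2\le e^{2\eta}\|\X-\X_2\|_2^2$.
\end{lem}

\begin{proof}
The pseudoinverse of a Kronecker product is the Kronecker product of the pseudoinverses, so $\X_1=Q(\Phi Q)^\dagger\Phi\X$. Thus $\X_1$ minimizes $\|\Phi(\X-\mathcal Y)\|_2$ over $\mathcal Y\in\operatorname{range}(Q)$, and $\X_2$ is a competitor. Both residuals lie in $L_c$, so
\[
e^{-\eta}\|\X-\X_1\|_2^2\le\|\Phi(\X-\X_1)\|_2^2\le\|\Phi(\X-\X_2)\|_2^2\le e^{\eta}\|\X-\X_2\|_2^2 .\qedhere
\]
\end{proof}

\subsection{Combining the Estimates with Row Bounds}\label{sec:together}

\begin{thm}[One-pass error for sub-gaussian measurements]\label{thm:main}
There is a constant $C=C(K)$ with the following property. Let $\eta,\delta\in(0,1)$. Let the $\Omega_{(j,j)}$ be arbitrary invertible matrices, and let the $\Omega_{(j,i)}$, $i\ne j$, and the $\Phi_i$ be independent standard matrices. Suppose that $m_c\ge Cd^2\eta^{-2}(r+\ln(dn^d/\delta))$ and
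\[
m\ge
\begin{cases}
Cd^2\eta^{-2}\big(r+\ln(dn^d/\delta)\big)&\text{for Kronecker measurements,}\\[3pt]
\eta^{-2}\big(C(r+\ln(dn/\delta))\big)^{d-1}&\text{for Khatri-Rao measurements.}
\end{cases}
\]
Then, with probability at least $1-\delta$,
\begin{equation}\label{eq:main}
\|\X-\X_1\|_2^2\le2e^{4\eta}\sum_{j=1}^d\Delta_{r,j}.
\end{equation}
\end{thm}

\begin{proof}
Divide $\Phi$ and each $\Omega_{-j}$ by the square root of its number of rows. By Corollary~\ref{cor:twopass} and Lemma~\ref{lem:core}, the bound \eqref{eq:main} holds if each $\Omega_{-j}$ is an $\eta$-embedding of each $L_{j,i}$ and $\Phi$ is an $\eta$-embedding of $L_c$. It suffices to show that each of these $dn+1$ events fails with probability at most $\delta_0:=\delta/(2dn)$.

Take $C=3C_0$ and $\delta_1:=\delta_0/(dn^{d-1})$. We have
\[
r+1+\ln(1/\delta_0)\le3\big(r+\ln(dn/\delta)\big),
\qquad
r+1+\ln(1/\delta_1)\le3\big(r+\ln(dn^d/\delta)\big).
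\]

\emph{Factors.} In the Khatri-Rao case, Lemma~\ref{lem:kr} with $q=d-1$ shows that $\Omega_{-j}$ is an $(\eta,\delta_0,r+1)$-OSE, as required. In the Kronecker case, Lemma~\ref{lem:kr} with $q=1$ shows that each normalized component of $\Omega_{-j}$ is an $(\eta/d,\delta_1,r+1)$-OSE. Apply Lemma~\ref{lem:kron} with $q=d-1$, $V_1=\dots=V_q=\{0\}$, and $W=L_{j,i}$.

\emph{Core.} Likewise, each $m_c^{-1/2}\Phi_i$ is an $(\eta/d,\delta_1,r+1)$-OSE. Condition on the $\Omega_{-j}$, which fixes the $Q_j$. Apply Lemma~\ref{lem:kron} with $q=d$, $V_j=\operatorname{range}(Q_j)$, and $W=\R\X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:summary}]
Use Gaussian Kronecker measurements with $\Omega_{(j,j)}=I$ and $m_c=m$. Apply Theorem~\ref{thm:main} with $\eta=1/6$, so that $C_1=36C$. Since $2e^{2/3}<4$, the first error bound follows from \eqref{eq:main} and \eqref{eq:delta}. The second follows because $1+e^\epsilon>2$. Moreover, $\lambda:=\ln(dn^d/\delta)\ge1$, so $r+\lambda\le2r\lambda$ and $m\le M$ for a suitable $C_2$. This gives the measurement count.

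For the runtime we have $r\le m\le n$ once $n$ is large. Each of the $d$ thin SVDs costs $O(nm^{d-1}\min\{n,m^{d-1}\})$ operations. Forming and applying each $(\Phi_jQ_j)^\dagger$ costs $O(nmr+m^dr)$, which is no more. The total is $O(dnm^{d-1}\min\{n,m^{d-1}\})$. For fixed $d,r,\delta$ this is $O(n\ln^{2d-2}n)=o(n^d)$.
\end{proof}

The proof is now complete. We close by comparing it with the remaining one-pass statements of \cite{HINRS}.

\begin{rmk}[The detailed sub-gaussian theorems]
Theorems 39 and 41 of \cite{HINRS} assert that
\begin{equation}\label{eq:old}
\|\X-\X_1\|_2\le(1+e^\epsilon)\Big(\frac{1+\epsilon}{1-\epsilon}\sum_j\Delta_{r,j}\Big)^{1/2}
\end{equation}
with probability at least $1-3\delta$. For a sufficiently large constant $c$, their hypotheses give $m_c\ge crd^2\epsilon^{-2}\lambda$, together with $m\ge crd^2\epsilon^{-2}\lambda$ in the Kronecker case and $m\ge(c\max\{r,\ln(dn/\delta)\})^{d-1}$ in the Khatri-Rao case. Both theorems therefore follow from Theorem~\ref{thm:main} with $\eta=1/6$. In particular, no dependence on $\epsilon$ is needed in the row bounds, and the product $r\lambda$ can be replaced by the sum $r+\lambda$.
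\end{rmk}

\begin{rmk}[The conditional theorem]
Theorem 37 of \cite{HINRS} derives \eqref{eq:old} from two assumptions. We have not needed it, and its short proof there runs as follows. The first assumption is that sketching preserves $\|X_{[j]}-PX_{[j]}\|_F^2$ up to a factor $1\pm\epsilon$ for all orthogonal projectors $P$ of rank at most $r$. With (F1) and \eqref{eq:modes}, this gives $\|\X-\X_2\|_2^2\le\frac{1+\epsilon}{1-\epsilon}\sum_j\Delta_{r,j}$. The second is that the maps $(\Phi_jQ_j)^\dagger\Phi_j$, applied in turn to $\X-\X_2$, each increase the norm by a factor of at most $1+\epsilon/d$. When $\Phi Q$ has full column rank, as is implicit there, the result of applying them is $\mathcal H-Q^T\X$. Hence $\|\X_1-\X_2\|_2\le e^\epsilon\|\X-\X_2\|_2$, and the triangle inequality gives \eqref{eq:old}. Most of the work in \cite{HINRS} goes into verifying these two assumptions. We bypass that verification, and so we do not recover the sharper two-pass constant that it yields.
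\end{rmk}

\begin{rmk}[Other ensembles]
Sub-gaussianity entered only through Lemma~\ref{lem:kr}. For Kronecker measurements, \eqref{eq:main} therefore holds with any independent $(\eta/d,\delta_1,r+1)$-OSEs as components, such as sparse or Fourier-based maps, and these may differ from mode to mode. For Khatri-Rao measurements one may instead insert the embedding theorem of Beretta and Musco \cite{BM}, whose row bound is nearly linear in the subspace dimension.
\end{rmk}

\end{document}
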